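\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Global H\"older estimates for linearized Monge--Amp\`ere]{A short proof of the global H\"older estimates for 2D linearized Monge--Amp\`ere equations in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le's global H\"older estimates for the planar linearized Monge--Amp\`ere equation whose right-hand side is the divergence of a bounded vector field. The proof uses no regularity theory for the Monge--Amp\`ere equation, no Harnack inequality and no Green's function. We perform a partial Legendre change of variables on the whole domain, apply one hole-filling estimate twice, and choose the direction of the change of variables according to the two points being compared.
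\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper contains an elementary proof of the global H\"older estimates of Le \cite[Theorem 1.2]{Le20} for linearized Monge--Amp\`ere equations in two dimensions; see Theorem \ref{main}. The main tool is Theorem \ref{planar}, an estimate for uniformly elliptic equations in rough planar domains, which we prove in full. Apart from basic facts on convex and Sobolev functions, the only result we quote is Morrey's Dirichlet growth theorem.

Let $\Omega\subset\R^2$ be a bounded convex domain, and let $\phi\in C^2(\Omega)$ be a convex function with
\begin{equation}\label{pinch}
0<\lambda\le \det D^2\phi\le\Lambda\quad\text{in }\Omega.
\end{equation}
Write $\phi_i,\phi_{ij}$ for its partial derivatives and
\[
\Phi=(\Phi^{ij})=\begin{pmatrix}\phi_{22}&-\phi_{12}\\-\phi_{12}&\phi_{11}\end{pmatrix}
\]
for the cofactor matrix of its Hessian. The columns of $\Phi$ are divergence free in the sense of distributions. We study the equation
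\begin{equation}\label{LMA}
\Phi^{ij}u_{ij}=\dv(\Phi Du)=\dv F\quad\text{in }\Omega,
\end{equation}
where $F$ is a bounded vector field. Solutions are understood in the weak sense: $u\in W^{1,2}_{\rm loc}(\Omega)$ and $\int_\Omega(\Phi Du-F)\cdot D\zeta\,dx=0$ for all $\zeta\in C_c^\infty(\Omega)$. This covers classical and $W^{2,2}_{\rm loc}$ solutions. The difficulty is that \eqref{pinch} bounds the product of the eigenvalues of $\Phi$ but not their ratio. Equation \eqref{LMA} occurs in the semigeostrophic system and in singular Abreu equations; see \cite{Le18,Le20,Le24}.

For $F=0$, interior H\"older estimates follow from the Harnack inequality of Caffarelli and Guti\'errez \cite{CG}. For bounded $F$ in the plane, Le proved interior estimates in \cite{Le18} and global ones in \cite{Le20}; see also \cite[Chapter 15]{Le24}. The proof in \cite{Le20} combines the interior estimates with global integrability of the Green's function, the global form of the $W^{2,1+\e}$ estimates of \cite{DFS,Sch}, boundary barriers, and Savin's localization theorem \cite{Sa}. Gu and Le \cite{GL} refined the Green's function method, again using \cite{CG} and \cite{Sa}. Recently Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} obtained interior and global estimates in dimensions $n\ge3$, by a method that also applies in the plane. It rests on the geometry of sections and on fine estimates for the Green's function.

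The work closest to ours is that of Wang \cite{Wa}. He observed that the partial Legendre transform, a classical device for the planar Monge--Amp\`ere equation (see \cite{Liu} for its history), makes \eqref{LMA} uniformly elliptic. In this way he reproved the \emph{interior} estimates without \cite{CG}. His argument uses three results on $\phi$: a modulus of strict convexity to find a disc in the transformed domain, the $W^{2,1+\e}$ estimates to control the new right-hand side, and Caffarelli's $C^{1,\alpha}$ estimates to return to the original variables. We use the same change of variables to prove the \emph{global} estimates, and we need none of these three results.

\begin{theorem}[Global H\"older estimates]\label{main}
Let $\Omega\subset\R^2$ be a convex domain and let $\rho>0$ be such that
\begin{equation}\label{domain}
\Omega\subset B_{1/\rho}(0),\quad\text{and every point of $\p\Omega$ is touched by a disc of radius $\rho$ contained in $\Omega$.}
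\end{equation}
Let $\phi\in C^{0,1}(\overline\Omega)\cap C^2(\Omega)$ be a convex function satisfying \eqref{pinch} and
\begin{equation}\label{sep}
\rho|x-x_0|^2\le\phi(x)-\phi(x_0)-D\phi(x_0)\cdot(x-x_0)\le\rho^{-1}|x-x_0|^2\quad\text{for all }x,x_0\in\p\Omega.
\end{equation}
Let $F\in L^\infty(\Omega;\R^2)$ and $\varphi\in C^\alpha(\p\Omega)$, where $0<\alpha\le1$. If $u\in C(\overline\Omega)$ solves \eqref{LMA} and $u=\varphi$ on $\p\Omega$, then
\[
\|u\|_{C^{\alpha_1}(\overline\Omega)}\le K\big(\|\varphi\|_{C^\alpha(\p\Omega)}+\|F\|_{L^\infty(\Omega)}\big),\qquad \alpha_1=\gamma\alpha,
\]
where $\gamma\in(0,1)$ depends only on $\lambda,\Lambda$, and $K$ depends only on $\rho,\lambda,\Lambda$.
\end{theorem}

The hypotheses are those of \cite[Theorem 1.2]{Le20}. The conclusion is slightly more precise, since there $\alpha_1$ and $K$ may both depend on $\rho,\alpha,\lambda,\Lambda$. In \eqref{sep}, $D\phi(x_0)$ is the slope of the tangent plane at $x_0$, that is, the differential at $x_0$ of $\phi$ as a function on $\overline\Omega$.\footnote{The tangent plane is sometimes defined as a supporting plane whose slope in the inner normal direction cannot be increased. Under \eqref{domain} and \eqref{sep} the two definitions agree. Indeed, take $x_0=0$, inner normal $e_2$, and the supporting plane equal to zero. The directional derivative of the Lipschitz convex function $\phi$ at $0$ is sublinear on the upper half-plane and vanishes at $\pm e_1$ by \eqref{sep}. It therefore equals $ax_2$ with $a\ge0$, and $\phi\ge ax_2$ forces $a=0$.} We do not assume that $D\phi$ is continuous up to the boundary.

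The proof works with the map $T(x)=(x_1,\phi_2(x))$ on all of $\Omega$ and has three parts.
\begin{enumerate}
\item[(i)] The set $V=T(\Omega)$ meets each vertical line in an interval. In the plane, this alone gives H\"older estimates up to $\p V$, with no separate interior and boundary arguments.
\item[(ii)] The coordinate functions solve \eqref{LMA} with $F=0$, and \eqref{sep} makes $T^{-1}$ H\"older continuous on $\p V$. By (i), $T^{-1}$ is H\"older continuous in $V$. This gives a Morrey bound for the transformed right-hand side, and a second use of (i) shows that $u\circ T^{-1}$ is H\"older continuous.
\item[(iii)] Given $x,x'\in\Omega$, we may take the $x_2$-axis perpendicular to $D\phi(x)-D\phi(x')$. Then $|T(x)-T(x')|\le|x-x'|$, so no continuity estimate for $D\phi$ is needed to return to $u$.
\end{enumerate}
The technique in (i) is classical: it combines Morrey's estimate on circles \cite{Mo} (see also \cite{PS}) with Widman's hole filling \cite{Wi}. In (ii) we use the total mass of $\Delta\phi$ on small sets instead of its higher integrability, as is done on sections in \cite{CGLWZ}. To our knowledge, the global treatment of $T^{-1}$ in (ii) and the choice of direction in (iii) are new in this problem. The method is limited to two dimensions.

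In Section \ref{sec:planar}, we prove the estimate for uniformly elliptic equations. In Section \ref{sec:map}, we transform \eqref{LMA} and estimate $T^{-1}$. Theorem \ref{main} is proved in Section \ref{sec:proof}. The letter $C$ denotes constants that may vary between occurrences. In Sections \ref{sec:map} and \ref{sec:proof} they depend only on $\rho,\lambda,\Lambda$.

\section{Global H\"older estimates for uniformly elliptic equations in the plane}\label{sec:planar}

We will use Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} in the following form. Let $v\in W^{1,2}(\R^2)$ be continuous and let $0<\beta<1$. If $\int_B|Dv|^2\le k^2r^{2\beta}$ for every $r>0$ and every disc $B$ of radius $r$, then $|v(y)-v(z)|\le C(\beta)k|y-z|^\beta$ for all $y,z\in\R^2$.

\begin{theorem}[H\"older estimates in rough planar domains]\label{planar}
Let $V\subset B_R(0)\subset\R^2$ be a nonempty open set whose intersection with each vertical line is an interval or empty. Let $A$ be a measurable symmetric matrix field with $\theta I\le A\le\theta^{-1}I$, where $\theta>0$. Let $w\in C(\overline V)\cap W^{1,2}_{\rm loc}(V)$ be a weak solution of
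\begin{equation}\label{unif}
\dv(ADw)=\dv G\quad\text{in }V.
\end{equation}
Suppose that, for some $\mu,\delta\in(0,1]$ and $M\ge0$,
\begin{alignat}{2}
\int_{V\cap B}|G|^2\,dy&\le M^2r^{2\mu}&&\quad\text{for every $r>0$ and every disc $B$ of radius $r$},\label{Gmorrey}\\
|w(y)-w(z)|&\le M|y-z|^\delta&&\quad\text{for all }y,z\in\p V.\label{wbdry}
\end{alignat}
Then there are $\beta=\beta(\theta,\mu)\in(0,1)$ and $C=C(\theta,\mu,R)$ such that
\[
|w(y)-w(z)|\le CM|y-z|^{\beta\delta}\quad\text{for all }y,z\in\overline V.
\]
\end{theorem}

\begin{proof}
It suffices to treat $M>0$, and by scaling we take $M=1$.

\smallskip
{\it Step 1: removing the boundary data.} Fix $\e\in(0,1]$, put $N=\e^{\delta-1}\ge1$, and let
\[
g(y)=\min_{z\in\p V}\big(w(z)+N|y-z|\big).
\]
This function is $N$-Lipschitz. Since $t^\delta\le\e^\delta+Nt$ for $t\ge0$, \eqref{wbdry} gives $0\le w-g\le\e^\delta$ on $\p V$. Hence
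\[
v=(w-g-2\e^\delta)^+-(g-w-2\e^\delta)^+
\]
has compact support in $V$. Extended by zero, it is continuous and belongs to $W^{1,2}(\R^2)$. Moreover,
\begin{equation}\label{close}
|w-g-v|\le2\e^\delta\quad\text{in }\overline V.
\end{equation}
Set $Y=ADw-G$ and $H=ADg-G$ in $V$, and $Y=H=0$ elsewhere. Then $\dv Y=0$ in $V$ and, almost everywhere,
\begin{equation}\label{Y}
Y=ADv+H\ \text{ on }\{v\ne0\},\qquad Dv=0\ \text{ on }\{v=0\}.
\end{equation}
Fix any point of $\R^2$, let $B_r$ be the disc of radius $r$ about it, and define
\[
E(r)=\int_{B_r}|Dv|^2,\qquad h(r)=\int_{B_r}|H|^2.
\]
From \eqref{Gmorrey}, $|Dg|\le N$ and $V\subset B_R(0)$, we have
\begin{equation}\label{h}
h(r)\le CN^2\min\{r,1\}^{2\mu}\quad\text{for all }r>0.
\end{equation}

\smallskip
{\it Step 2: an estimate on circles.} We claim that for almost every $r>0$,
\begin{equation}\label{circle}
E(r)\le C(\theta)\Big(r\int_{\p B_r}\big(|Dv|^2+|H|^2\big)+h(r)\Big).
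\end{equation}
Let $\chi$ equal $1$ in $B_r$, vanish outside $B_{r+t}$, and be affine in the radius in between. Test $\dv Y=0$ with $\chi v$, and also with $\chi$ when $\overline{B_r}\subset V$ and $t$ is small. Letting $t\to0$, we obtain for almost every $r$, with $\nu$ the outer unit normal,
\begin{equation}\label{parts}
\int_{B_r}Y\cdot Dv=\int_{\p B_r}v\,Y\cdot\nu,\qquad\text{and}\qquad\int_{\p B_r}Y\cdot\nu=0\ \text{ if }\overline{B_r}\subset V.
\end{equation}
Also, for almost every $r$, \eqref{Y} holds almost everywhere on $\p B_r$ and $\osc_{\p B_r}v\le\int_{\p B_r}|Dv|$.

If $v$ has a zero on $\p B_r$, then $|v|\le\osc_{\p B_r}v$ on this circle. If it has none, then $\p B_r\subset V$, and so $\overline{B_r}\subset V$ because the vertical sections of $V$ are intervals. In that case the second identity in \eqref{parts} lets us subtract from $v$, in the boundary integral, one of its values on $\p B_r$. In both cases,
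\[
\int_{B_r}Y\cdot Dv\le\Big(\osc_{\p B_r}v\Big)\int_{\p B_r\cap\{v\ne0\}}|Y|
\le\int_{\p B_r}|Dv|\ \int_{\p B_r}\big(\theta^{-1}|Dv|+|H|\big).
\]
By the Cauchy--Schwarz inequality, the right side is at most $C(\theta)r\int_{\p B_r}(|Dv|^2+|H|^2)$. On the left, \eqref{Y} gives $Y\cdot Dv\ge\frac\theta2|Dv|^2-\frac1{2\theta}|H|^2$. This proves \eqref{circle}.

\smallskip
{\it Step 3: hole filling.} Averaging \eqref{circle} over $r\in(s,2s)$ gives
\[
E(s)\le C_0\big(E(2s)-E(s)+h(2s)\big),\qquad C_0=C_0(\theta).
\]
Thus $E(s)\le\sigma\big(E(2s)+h(2s)\big)$ for all $s>0$, where $\sigma=C_0/(1+C_0)<1$. Choose $\beta\in(0,\mu)$ with $4^\beta\sigma<1$. Since $E$ is bounded, iteration and \eqref{h} yield
\[
E(s)\le\sum_{j=1}^\infty\sigma^jh(2^js)\le CN^2s^{2\beta}\sum_{j=1}^\infty(4^\beta\sigma)^j\le CN^2s^{2\beta}.
\]

\smallskip
{\it Step 4: conclusion.} The center of the discs was arbitrary, so Morrey's theorem gives $|v(y)-v(z)|\le CN|y-z|^\beta$. The same bound holds for $g$ on the bounded set $\overline V$. By \eqref{close},
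\[
|w(y)-w(z)|\le4\e^\delta+C\e^{\delta-1}|y-z|^\beta\quad\text{for all }y,z\in\overline V,\ \e\in(0,1].
\]
For $y\ne z$, take $\e=\big(|y-z|/(2R)\big)^\beta$.
\end{proof}

\section{The partial Legendre map and H\"older estimates for its inverse}\label{sec:map}

In this section, $\Omega$ and $\phi$ are as in Theorem \ref{main}. Subtracting a linear function from $\phi$ changes neither the hypotheses nor the equation.

\begin{lemma}\label{grad}
After subtracting a linear function from $\phi$, we have $|D\phi|\le L:=4\rho^{-4}$ in $\Omega$.
\end{lemma}

\begin{proof}
For $x_0\in\p\Omega$, let $\ell_{x_0}$ be the affine function tangent to $\phi$ at $x_0$. By \eqref{domain} and \eqref{sep}, $0\le\phi-\ell_{x_0}\le4\rho^{-3}$ on $\p\Omega$. So any two of these affine functions differ by at most $4\rho^{-3}$ on $\p\Omega$, and hence in $\Omega$. As $\Omega$ contains a disc of radius $\rho$, their slopes differ by at most $L$. Subtracting one of them, we get $|D\phi|\le L$ on $\p\Omega$. Now let $x\in\Omega$, let $e$ be a unit vector, and let $x_0\in\p\Omega$ lie on the ray from $x$ in the direction $e$. By convexity, $D\phi(x)\cdot e\le D\phi(x_0)\cdot e\le L$.
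\end{proof}

We keep this normalization from now on, and set
\[
T(x)=(x_1,\phi_2(x)),\qquad V=T(\Omega),\qquad R=L+\rho^{-1},\qquad\theta=\min\{1,\lambda,\Lambda^{-1}\}.
\]
We have $\det DT=\phi_{22}>0$, and $T$ maps each vertical chord of $\Omega$ injectively onto an interval in the same vertical line. Thus $T$ is a $C^1$ diffeomorphism onto $V$, and $V$ satisfies the hypotheses of Theorem \ref{planar}. Let $X=T^{-1}:V\to\Omega$. The transformed equation in the next lemma is that of Wang \cite[Proposition 2.1]{Wa}.

\begin{lemma}\label{change}
If $u$ solves \eqref{LMA}, then $w=u\circ X$ solves \eqref{unif} with $\theta I\le A\le\theta^{-1}I$ and a vector field $G$ satisfying
\begin{equation}\label{Gmass}
\int_S|G|^2\,dy\le C\|F\|_{L^\infty(\Omega)}^2\diam X(S)\quad\text{for every open set }S\subset V.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\det D^2\phi$. Changing variables $y=T(x)$, $dy=\phi_{22}\,dx$ in the weak form of \eqref{LMA} gives \eqref{unif}, where
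\[
A\circ T=\frac{DT\,\Phi\,(DT)^t}{\phi_{22}}=\begin{pmatrix}1&0\\0&f\end{pmatrix},\qquad
G\circ T=\frac{(DT)F}{\phi_{22}}=\frac1{\phi_{22}}\begin{pmatrix}F^1\\ \phi_{12}F^1+\phi_{22}F^2\end{pmatrix}.
\]
The bounds on $A$ follow from \eqref{pinch}. Next,
\[
\theta\,\phi_{22}\,|G\circ T|^2\le\frac{f\,(F^1)^2+(\phi_{12}F^1+\phi_{22}F^2)^2}{\phi_{22}}=(D^2\phi\,F)\cdot F\le|F|^2\Delta\phi,
\]
and therefore
\[
\int_S|G|^2\,dy\le\theta^{-1}\|F\|^2_{L^\infty(\Omega)}\int_{X(S)}\Delta\phi\,dx.
\]
The positive function $\phi_{11}$ has integral at most $2L$ on every horizontal chord of $\Omega$, and the same holds for $\phi_{22}$ on every vertical chord. The projections of $X(S)$ on the axes have length at most $\diam X(S)$. By Fubini's theorem, $\int_{X(S)}\Delta\phi\,dx\le4L\diam X(S)$.
\end{proof}

\begin{proposition}\label{inverse}
The map $X$ extends continuously to $\overline V$, with $X(\p V)\subset\p\Omega$, and there is $\tau=\tau(\lambda,\Lambda)\in(0,1)$ such that
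\begin{alignat}{2}
|X(y)-X(y')|&\le C|y-y'|^{1/2}&&\quad\text{for all }y,y'\in\p V,\label{Xbdry}\\
|X(y)-X(y')|&\le C|y-y'|^{\tau}&&\quad\text{for all }y,y'\in\overline V.\label{Xglobal}
\end{alignat}
\end{proposition}

\begin{proof}
Let $y\in\p V$, and let $x$ be the limit of $X(y^k)$ along some sequence $y^k\to y$ in $V$. Then $x\in\p\Omega$, since otherwise $y=T(x)$ would lie in the open set $V$. Along a subsequence, $D\phi(X(y^k))$ tends to some $p$ with $|p|\le L$, and $y=(x_1,p_2)$. Passing to the limit in the supporting plane inequality gives $\phi(z)\ge\phi(x)+p\cdot(z-x)$ for all $z\in\overline\Omega$. Differentiating at $x$ along the segment from $x$ to $z$, we find
\begin{equation}\label{sub}
p\cdot(z-x)\le D\phi(x)\cdot(z-x)\quad\text{for all }z\in\overline\Omega.
\end{equation}
Let $(y',x',p')$ be another such triple. We use the lower bound in \eqref{sep} and then \eqref{sub}, each at both $x$ and $x'$:
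\begin{align*}
2\rho|x-x'|^2&\le\big(D\phi(x)-D\phi(x')\big)\cdot(x-x')\le(p-p')\cdot(x-x')\\
&=(p_1-p_1')(y_1-y_1')+(y_2-y_2')(x_2-x_2')\le2R\,|y-y'|.
\end{align*}
Taking $y'=y$ shows that $x$ does not depend on the sequence $y^k$. Since $X$ is bounded, it therefore extends continuously to $\overline V$, and the last display proves \eqref{Xbdry}.

The columns of $\Phi$ are divergence free, so $x_1$ and $x_2$ solve \eqref{LMA} with $F=0$. By Lemma \ref{change}, both components of $X$ solve \eqref{unif} with $G=0$. Theorem \ref{planar}, with $\mu=1$ and $\delta=1/2$, gives \eqref{Xglobal}.
\end{proof}

\section{Global H\"older estimates for the linearized Monge--Amp\`ere equation}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\|\varphi\|_{C^\alpha(\p\Omega)}+\|F\|_{L^\infty(\Omega)}$, and normalize $\phi$ as in Lemma \ref{grad}.

\smallskip
{\it Step 1: the estimate in the new variables.} By Proposition \ref{inverse}, $w=u\circ X$ is continuous on $\overline V$ and equals $\varphi\circ X$ on $\p V$. Hence \eqref{Xbdry} gives
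\[
|w(y)-w(y')|\le Cm|y-y'|^{\alpha/2}\quad\text{for all }y,y'\in\p V.
\]
By Lemma \ref{change} and \eqref{Xglobal}, $w$ solves \eqref{unif} with
\[
\int_{V\cap B}|G|^2\,dy\le Cm^2r^\tau\quad\text{for every disc $B$ of radius $r$}.
\]
Theorem \ref{planar} applies with $\mu=\tau/2$, $\delta=\alpha/2$ and $M=Cm$. With $\gamma=\beta(\theta,\tau/2)/2$, which depends only on $\lambda$ and $\Lambda$, it yields
\begin{equation}\label{Test}
|u(x)-u(x')|\le Cm\Big(|x_1-x_1'|+|\phi_2(x)-\phi_2(x')|\Big)^{\gamma\alpha}\quad\text{for all }x,x'\in\Omega.
\end{equation}

\smallskip
{\it Step 2: the choice of direction.} For a rotation $O$, the functions $\phi\circ O$, $u\circ O$, $\varphi\circ O$ and the vector field $O^t(F\circ O)$ satisfy the hypotheses of the theorem on $O^t\Omega$, with the same $\rho,\lambda,\Lambda,\alpha$ and $m$. So \eqref{Test} holds in every rotated coordinate system, with the same $C$ and $\gamma$. Given $x,x'\in\Omega$, choose the system in which $e_2$ is perpendicular to $D\phi(x)-D\phi(x')$. Then $\phi_2(x)=\phi_2(x')$, and \eqref{Test} gives
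\[
|u(x)-u(x')|\le Cm|x-x'|^{\gamma\alpha}.
\]
By continuity, this holds for all $x,x'\in\overline\Omega$. Taking $x'\in\p\Omega$ gives $\|u\|_{L^\infty(\Omega)}\le Cm$, and the theorem is proved.
\end{proof}

\end{document}
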